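# Counting non-nodal real rational plane curves: a short proof of Shustin's theorem and the removal of its exception

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shustin's theorem says that Welschinger's invariants have no analogue for non-nodal rational plane curves, except for three-cuspidal quartics through four pairs of conjugate points. We give a short proof of non-invariance and show that the exception does not exist: the number of these quartics jumps by two. In one subcase, where all constraints are real, we keep as a hypothesis a step that the original proof asserts and that can fail.

## 1. Statement

Let $\mathbb P^D$, $D=d(d+3)/2$, be the space of plane curves of degree $d\ge3$. Let $V\subset\mathbb P^D$ be the locus of irreducible curves with a prescribed collection of topological singularity types, not all of them nodes. Assume that these curves are rational and that $V$ is nonempty and smooth of pure dimension $n$.

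For $n=a+2b$, let $\mathcal P_{a,b}$ be the space of configurations of $a$ real points and $b$ pairs of conjugate points. A *weight* assigns to each real $C\in V$ an element $w(C)$ of an abelian group. We require that $2w(C)\neq0$ and that $w(C)$ depend only on the real topological types of the singularities of $C$. This includes the weights of [S], which are products of nonzero local factors in a domain of characteristic $\ne2$. Put

$$N(p)=\sum_{C\in V(\mathbb R),\ C\supset p}w(C),\qquad p\in\mathcal P_{a,b}.$$

### Previous results

For nodal curves, Welschinger [W1] found signs for which $N$ is independent of the generic configuration $p$. With one cusp, his count needs correction terms [W2]. The general result is due to Shustin [S, Theorem 1], and I know of no other proof. It consists of three non-invariance statements:

- nodal-cuspidal curves of degree $d\ge5$ [S, Theorem 19];
- quartics, except for type $3A_2$ with $(a,b)=(0,4)$ [S, Theorem 18];
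- $T$-smooth families with a singularity other than $A_1,A_2$, when $a>0$ [S, Theorem 16].

Theorem 2 of [S] asserts that the unweighted count is invariant in the excepted case.

### The result

**Theorem.** *In each of the following cases, for every weight, $N$ takes different constant values on two nonempty open subsets of $\mathcal P_{a,b}$.*

**(A)** *All singularities are nodes and ordinary cusps, and $(a,b)$ is arbitrary.*

**(B)** *$d=4$, and $(a,b)$ is arbitrary.*

**(C)** *$a,b>0$, and $V$ contains a real curve with infinitely many real points.*

**(D)** *$b=0$, and $V$ contains such a curve $C$ with one of these properties:*

1. *$d+d^\vee\equiv n\pmod 2$, where $d^\vee$ is the class of $C$;*
2. *$C$ has a real singular point other than $A_1,A_2$, of multiplicity $\mu$, with at least $\mu-1$ real branches;*
3. *some real tangent vector $h\in T_CV$, viewed as a form of degree $d$ on $C$, has $n$ simple zeros at real smooth points.*

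Cases (A) and (B) contain Theorems 18 and 19 of [S], with no exception. In particular, **Theorem 2 of [S] is false**.

Cases (C) and (D) give Theorem 16 of [S], with $T$-smoothness weakened to smoothness, subject to two qualifications.

- Some real curve must be assumed to exist. The rational sextics of type $A_7+A_6+A_5$ form a nonempty family without real members [AD], and for them $N\equiv0$.
- **For $b=0$, I do not prove Theorem 16 when none of (A), (B), (D) applies.** The proof in [S] does not cover that case either. It asserts (D3) for every general real curve, and §6 gives a counterexample to this assertion.

### What is simpler

The proof in [S] uses the bifurcation diagrams of $A_2,A_3,A_4,A_5,A_7$ and $E_6$, the passage of a cusp through a constraint, toric and tropical constructions of curves, and a system of equations for the local weights.

Here only the tacnode is unfolded. All degenerate curves have the form "curve plus line", and the same degenerations produce the real curves we need. In the hardest case we distribute the points in two ways on one degenerate curve. The two jumps are $w_++w_-$ and $w_+-w_-$, so no weight has to be computed.

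The tangent-line degeneration of §3.2 comes from [S], as do the envelope wall and the count of double contacts in §4. Envelopes appear earlier in [IKS]. The fold at a cuspidal map is Welschinger's [W1, W3], and the monodromy argument follows Harris [H].

### Standard tools

Besides the theorems of Bézout, Bertini and Sard and the Plücker formulas, we use the following.

- On a homogeneous space, a general translate of a smooth subvariety is transversal to a given one [K].
- An equisingular family over a smooth base locally has a simultaneous parametrization with constant branch multiplicities. Miniversal unfoldings exist, with the Tjurina algebra as tangent space [GLS1, Ch. II]. Real topological types are locally constant in real equisingular families, so $w$ is locally constant.
- Any $r$ points of a general hyperplane section of an irreducible nondegenerate curve in $\mathbb P^r$ are linearly independent [ACGH, III.1].
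- The space of genus-zero stable maps to $\mathbb P^2$ of given degree is compact [FP].
- Equisingular families of irreducible quartics are smooth, of dimension $14$ minus the total Milnor number [GLS2, §4.3].

"General" means outside a proper Zariski closed subset. The real points near a smooth real point of an irreducible variety are Zariski dense. So the general choices below can be made real, with configurations of type $(a,b)$.

## 2. Isolating one event

Call a curve $C\in\overline V$ through $p=(p_1,\dots,p_n)$ *regular* if $C\in V$ and no nonzero $h\in T_CV$ vanishes at all the $p_i$. Call $(C_0,p)$ *clean* if every curve of $\overline V$ through $p$, other than $C_0$, is regular.

By the implicit function theorem, a regular curve deforms uniquely with $p$, stays real or non-real, and keeps its weight. Since $\overline V$ is compact, near a clean real pair we have

$$N(p')=\text{const}+\text{total weight of the real curves of $V$ near $C_0$ through $p'$}. \tag{1}$$

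**Lemma 1.** *Let $K_1,\dots,K_n$ be irreducible plane curves, not necessarily distinct. For general $p\in\prod K_i$, every curve of $\overline V$ through $p$ that contains no $K_i$ is regular.*

*Proof.* The curves transversal to all $K_i$ form a dense open set $U\subset V$, because $V$ is $PGL_3$-invariant. The set $\overline V\setminus U$ has dimension less than $n$, and each of its members containing no $K_i$ passes through finitely many $p$. So a general $p$ lies on no such member.

The variety $\{(C,p):C\in U,\ p_i\in C\cap K_i\}$ is étale over $U$. The critical points of its projection to $\prod K_i$ are exactly the irregular pairs. Apply Sard's theorem. ∎

**Lemma 2.** *Let $C_0=C'\cup L$, with $C'$ irreducible of degree $d-1$ and $L$ a line. For general $p_1,p_2\in L$ and $p_3,\dots,p_n\in C'$, the pair $(C_0,p)$ is clean.*

*Proof.* By Lemma 1, we need only consider curves containing $C'$ or $L$. A curve containing $C'$, $p_1$ and $p_2$ is $C_0$. The curves of $\overline V$ containing some line form a set of dimension at most $n-1$. By homogeneity, those containing $L$ form a set of dimension at most $n-3$. Unless they contain $C'$, they cannot pass through $n-2$ general points of $C'$. ∎

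**Lemma 3 (fold).** *Let $\Phi(x,p)\in\mathbb R^n$ be real analytic, with $x\in\mathbb R^n$ and $\Phi(0,p_0)=0$. Suppose that at $(0,p_0)$:*

- *$\partial_p\Phi$ is onto;*
- *$\ker\partial_x\Phi$ is spanned by a vector $\xi\ne0$;*
- *$\partial_\xi^2\Phi$ is not in the image of $\partial_x\Phi$.*

*Then, along a suitable path $p(s)$ through $p_0$, there is no zero near $x=0$ for $s<0$. For $s>0$ there are exactly two, both nondegenerate, of the form $\pm\sqrt s\,\xi+O(s)$.*

*Proof.* Let $u$ be the coordinate along $\xi$. Solve $n-1$ of the equations for the other coordinates. The last equation becomes $cu^2+\lambda(p-p_0)+\dots=0$, with $c\neq0$ and $\lambda$ a nonzero linear form. ∎

In applications, two conjugate equations count as two real equations.

## 3. Nodes and cusps: proof of (A)

Let there be $k$ nodes and $l\ge1$ cusps, so $k+l=\binom{d-1}2$. Every component of $V$ has dimension at least $D-k-2l=3d-1-l$. On the normalization, a tangent vector vanishes over the nodes and to order $3$ over the cusps. This leaves $d^2-2k-3l=3d-2-l$ free zeros. Hence $V$ is automatically smooth, and

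$$n=3d-1-l.$$

By Plücker's formulas the class is $2d-2-l$, and there are $3d-6-2l\ge0$ flexes, counted with multiplicity.

### 3.1. The case $2l=3d-6$

Here $d=2e-2$ and $n=3e-1$, where $e\ge3$ is the class. Three-cuspidal quartics have $e=3$.

**Dual parametrization.** For a triple $g(t)$ of polynomials of degree at most $e$, let $F_g(q)$ be the discriminant of $\langle q,g\rangle$, regarded as a binary form of degree $e$. It has degree $d$ in $q\in\mathbb P^2$.

For general $g$, the curve $F_g=0$ is dual to $g(\mathbb P^1)$. It is a general plane section of the discriminant hypersurface. So its only singularities are nodes (two double roots) and cusps (a triple root), and it belongs to $V$.

The ramified maps $g$ form an irreducible hypersurface $H$, the closure of $GL_2\cdot\{g'(0)=0\}$. Choose a general real triple

$$g_0=\alpha+\beta t^2+\gamma t^3+\cdots .$$

It is birational of degree $e$, it ramifies only at $0$, and $\det(\alpha,\beta,\gamma)\ne0$. Since $g_0$ is general in $H$, near $g_0$ the hypersurface $H$ is smooth, and $F_g\in V$ exactly when $g\notin H$. The curve $F_{g_0}=0$ is $C_0=C'\cup L$. Here $C'$ is the dual of $g_0(\mathbb P^1)$, of degree $d-1$, and $L=\{\langle q,\alpha\rangle=0\}$.

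Linearizing the condition $g'(t)\parallel g(t)$ gives $T_{g_0}H=\{\dot g:\det(\alpha,\beta,\dot g'(0))=0\}$. Therefore

$$\xi=g_0'/t=2\beta+3\gamma t+\cdots$$

is transversal to $H$. Let $M$ be a small affine slice to the $GL_2$-orbit at $g_0$, defined over $\mathbb R$ and containing the direction $\xi$. Its dimension is $3e+3-4=n$. The weight of $F_g$ takes constant values $w_+$ and $w_-$ on the two halves of $M(\mathbb R)\setminus H$.

*Claim. If a sequence in $V$ converges to a curve containing $C'$, then its terms are eventually of the form $F_g$, with unique $g\in M$ tending to $g_0$. In particular, its limit is $C_0$.*

Indeed, $C'$ is a reduced component of the limit. So any limit of the dual curves contains $g_0(\mathbb P^1)$, and equals it by degree. The only unmarked genus-zero stable map with this image cycle is $g_0$. By compactness, the normalizations of the dual curves converge to $g_0$ as stable maps, and $M$ is a chart at that point. This proves the claim. By uniqueness, $F_g$ is real exactly when $g$ is.

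**The equations.** Let $p_i$ be a general point of $C'$ or of $L$. Then $\langle p_i,g_0\rangle$ has just one multiple root $t_i$, which is double, and $t_i=0$ exactly when $p_i\in L$. Nearby, the condition $F_g(p_i)=0$ says that the critical value $\Phi_i$ of $\langle p_i,g\rangle$ near $t_i$ vanishes. We have

$$d\Phi_i=\langle p_i,\dot g(t_i)\rangle+\langle\dot p_i,g_0(t_i)\rangle ,$$

so $\partial_p\Phi$ is onto. If $p_i\in C'$, we may take $p_i=g_0(t_i)\times g_0'(t_i)$. The first term is then the value at $t_i$ of

$$s_{\dot g}=\det(g_0,g_0',\dot g)=t\det(g_0,\xi,\dot g),\qquad \deg s_{\dot g}\le n-1.$$

The triple $g_0\times\xi$ has degree $2e-3$ and no zeros. So $s_{\dot g}=0$ forces $g_0\times\dot g=r\,(g_0\times\xi)$ with $r$ a polynomial of degree at most $3$, and $r=0$ forces $\dot g\in\mathbb Cg_0$. The kernel of $\dot g\mapsto s_{\dot g}$ thus has dimension at most $5$, and is spanned by $\xi$ and the four orbit directions.

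Hence on $T_{g_0}M$ the kernel is $\mathbb C\xi$. The image consists of all polynomials of degree at most $n-1$ that vanish at $0$.

**Wall I: all $n$ points on $C'$.** The pair is clean by Lemma 1 and the Claim. A polynomial of degree at most $n-1$ is determined by its values at the $t_i$, so $\ker\partial_g\Phi$ is spanned by $\xi$. Put $\Delta=\det(g_0,g_0',g_0'')$. The second derivative of the critical value is

$$\partial_\xi^2\Phi_i=-\frac{\langle p_i,\xi'(t_i)\rangle^2}{\langle p_i,g_0''(t_i)\rangle}=-\frac{\Delta(t_i)}{t_i^2}.$$

The polynomial $\Delta/t^2$ has degree at most $n-1$, and its value at $0$ is $6\det(\alpha,\beta,\gamma)\neq0$. So $\partial^2_\xi\Phi$ is not in the image of $\partial_g\Phi$. By Lemma 3, two real curves appear, one on each side of $H$. By (1), $N$ jumps by $w_++w_-$.

**Wall II: $p_1,p_2$ on $L$, the rest on $C'$.** Take $p_1,p_2$ both real or conjugate, as $(a,b)$ allows. The pair is clean by Lemma 2.

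If $\dot g\in\ker\partial_g\Phi$, the first two equations give $\dot g(0)\parallel\alpha$. Then $s_{\dot g}$ has a double zero at $0$ and $n-2$ other zeros, so it vanishes. Thus $\dot g\in\mathbb C\xi$, and $\dot g=0$ because $\xi(0)=2\beta$ is not parallel to $\alpha$.

So there is a unique nearby solution $g(p)$, and it is real. Since $\partial_p\Phi$ is onto, $g(p)$ takes values on both sides of $H$. Hence $N$ jumps by $w_+-w_-$.

The two jumps add up to $2w_+\ne0$, so one of them is nonzero. ∎

### 3.2. The case $0<2l<3d-6$

Suppose that $C'$ is a nodal-cuspidal curve of degree $d-1$ with $l-1$ cusps and a real parametrization. Its existence is shown at the end.

Let $L$ be a general real tangent line to $C'$. Then $C_0=C'\cup L$ has $k$ nodes, $l-1$ cusps and a tacnode $z$, given in real local coordinates by $y^2=x^4$. Choose $p$ as in Lemma 2.

Let $T$ be the space of forms of degree $d$, modulo the equation of $C_0$, that lie in the Tjurina ideal at every singular point. At $z$ this ideal is $(y,x^3)$. Define $T'\supset T$ by replacing it with $(y,x^2)$.

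*Evaluation at $p$ is injective on $T'$.* Suppose that $h\in T'$ vanishes at $p$. On $L$ it has $(d-3)+2+2>d$ zeros, coming from the nodes, $z$, and $p_1,p_2$. So $h=Lq$. On the normalization of $C'$, the form $q$ has at least

$$(d-2)(d-3)+(l-1)+(n-2)=(d-1)^2+1$$

zeros. So $q$ vanishes on $C'$, and $h=0$.

If $h\in T$, then also $q(z)=0$, so the same count works without $p_n$. Thus $\dim T\le n-1$.

Now $T$ is the kernel of the differential of the map from $(\mathbb P^D,C_0)$ to the product of the miniversal bases of the singular points. That product has dimension $k+2(l-1)+3=D-n+1$. So the map is a submersion.

To have $l$ cusps and $k$ nodes, a nearby curve must keep all nodes and cusps of $C_0$ and deform the tacnode to

$$y^2=(x-u)^3(x+3u)=x^4-6u^2x^2+8u^3x-3u^4,\qquad u\ne0 .$$

Conversely, such a deformation joins the two components, so it lies in $V$. The nearby curves of $V$ are therefore the members with $u\neq0$ of a family $F_{\sigma,u}$, $\sigma\in\mathbb C^{n-1}$. A member is real exactly when $(\sigma,u)$ is.

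At the origin, the derivatives $\partial_\sigma F$ span $T$, while $\partial_uF=0$ and $\partial_u^2F\in T'\setminus T$. So Lemma 3 applies to $\Phi_i=F_{\sigma,u}(p_i)$. Both new curves have the real singularity types of $C_0$, with $z$ replaced by a real cusp. They have the same weight $w$, and $N$ jumps by $2w\neq0$.

Finally, $C'$ exists by induction. A curve with a real parametrization exists when there are no cusps (take a general one), and when the number of cusps is maximal (§3.1). If $0<2l<3d-6$, then $0\le2(l-1)\le3(d-1)-6$, and the construction above passes from $(d-1,l-1)$ to $(d,l)$. This proves (A). ∎

## 4. Other singularities: proof of (C) and (D)

By (A), we may assume that some singularity is neither $A_1$ nor $A_2$.

### 4.1. The tangent space

Let $C\in V$ have equation $F$ and parametrization $f$, and let $f^\vee$ parametrize the dual curve. Then $\nabla F(f)=R f^\vee$, where the binary form $R$ vanishes exactly over the singular points. Differentiating $F(f)=0$ in the direction $h\in T_CV$ gives $h(f)=-R\langle f^\vee,\dot f\rangle$.

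This identifies $T_CV$ with an $n$-dimensional space $S$ of binary forms $\langle f^\vee,\dot f\rangle$ of degree $m=d+d^\vee$. Projective transformations show that $S$ contains all products

$$\langle\ell,f\rangle\,\langle f^\vee,o\rangle\qquad(\ell\text{ a line},\ o\text{ a point}). \tag{2}$$

So $S$ has no base points and defines a birational map of $\mathbb P^1$ onto its image.

**Lemma 4.** *Let $z$ be a singular point of multiplicity $\mu$, other than $A_1,A_2$. Let $E$ be the divisor of degree $\mu$ on $\mathbb P^1$ defined by its maximal ideal. Then $E$ imposes fewer than $\mu$ conditions on $S$. In particular, $n\le m$.*

*Proof.* Take affine coordinates in which no branch at $z$ is vertical. Up to a unit, $\langle f^\vee,\dot f\rangle$ equals $\dot y-(dy/dx)\dot x$. Centre the parameter of each branch at the moving singular point. Then $(\dot x,\dot y)\equiv\dot z$ modulo $E$, so $E$ imposes at most two conditions.

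If $\mu=2$, then $z$ has type $A_j$ with $j\ge3$. With the tangent as $x$-axis, $dy/dx$ vanishes on $E$, so there is only one condition.

On the space of all forms of degree $m$, the divisor $E$ imposes $\mu$ conditions. Hence $S$ is a proper subspace. ∎

### 4.2. The fold

**Proposition 5.** *Suppose that $p\in\mathcal P_{a,b}$ consists of smooth points of a real curve $C\in V$, all of them simple zeros of a real vector $h\in T_CV$. Then the conclusion of the Theorem holds.*

*Proof.* The complex triples $(C,[h],p)$ of this kind form a variety étale over $\mathbb P(TV)$, hence smooth of dimension $2n-1$. Let $Z$ be the component containing our triple, and $V_0$ the component of $V$ below it. We may assume that our real triple is general in $Z$.

By the general position theorem, after shrinking $Z$, any $n-1$ of the $p_i$ impose independent conditions on $T_CV$. So $(C,p)$ determines $[h]$. There is also a relation $\sum\lambda_ih'(p_i)=0$ for all $h'\in T_CV$, with every $\lambda_i\ne0$. Let $\pi:Z\to(\mathbb P^2)^n$ be the projection.

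*Step 1: $\pi$ is generically finite.* Fix a general $C$. As $C'$ varies in $V_0$, the monodromy of the $d^2$ points of $C\cap C'$ is the full symmetric group. This already holds on a $PGL_3$-orbit, for two reasons.

- The monodromy is doubly transitive, because $PGL_3$ is transitive on pairs of distinct points, with connected stabilizers.
- It contains a transposition. Make $C'$ tangent to $C$ at a point $x$, general on both, with common tangent $\ell$. The stabilizer of $(x,\ell)$ rescales curvature at $x$ and is transitive on $\ell\setminus\{x\}$ and on $\mathbb P^2\setminus\ell$. So a general translate of $C'$ under it has a simple tangency with $C$ at $x$ and is transversal elsewhere.

Suppose that the fibres of $\pi$ have positive dimension. The $(n-1)$-dimensional family of configurations $p$ on $C$ then lifts to a family of triples $(C',[h'],p)$ with $C'\neq C$, of dimension at least $n$. Each $C'$ occurs finitely often, so these curves are dense in $V_0$.

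Thus, for general $C'$, some $n$ points of $C\cap C'$ impose dependent conditions on $T_{C'}V$. By monodromy, every $n$ of them do. Hence some nonzero $h'\in T_{C'}V$ vanishes at all $d^2$ points. It also vanishes at the singular points of $C'$, contradicting Bézout's theorem.

So near our triple, $\pi$ embeds $Z$ as a hypersurface $W$. Differentiating $F(p_i)=0$ gives

$$T_pW=\Big\{v:\ \sum\lambda_i\,dF_{p_i}(v_i)=0\Big\}. \tag{3}$$

*Step 2: the pair $(C,p)$ is clean.* Call a flag $(x,\ell)$ a *contact* of a curve if $x$ lies on it and $\ell$ is not transversal to the reduced curve at $x$. Every curve has a one-dimensional set of contacts. Pairs of flags in general position form a single six-dimensional orbit. So the curves of $\overline V$ having two given such contacts form a set of dimension at most $n+2-6=n-4$.

With $C,p_1,p_2$ fixed, $p$ still moves in $n-3$ dimensions, and a curve $C'\ne C$ contains only finitely many of these $p$. Hence, for our general triple, every other $C'\in\overline V$ through $p$ has its reduced curve transversal to $C$ at $p_1$ or at $p_2$.

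Suppose that an irregular such $C'$ exists for the general triple. On a small open subset of $W$ we can choose it holomorphically, with $p\mapsto C'$ of constant rank and with transversality at, say, $p_1$. Let $v=(v_1,0,\dots,0)$, with $v_1\ne0$ tangent to the reduced curve $C'$. By (3), $v\notin T_pW$. After shrinking the open set, one of three cases holds throughout.

- $C'\notin V$. The fibres of $p\mapsto C'$ have dimension at least $n$, so they contain local components of $(C')^n$.
- $C'\in V$ is singular at $p_j$ for a fixed $j\neq1$. The fibres have dimension at least $n-1$, so they contain local components of $\{p_j\}\times(C')^{n-1}$.
- $C'\in V$, with equation $F'$, is smooth at every $p_i$. Irregularity gives a nontrivial relation $\sum\nu_ih'(p_i)=0$ on $T_{C'}V$. As in (3), $T_pW$ is then the hyperplane $\sum\nu_i\,dF'_{p_i}(v_i)=0$.

In each case $v\in T_pW$, a contradiction.

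*Step 3: the fold.* Apply Lemma 3 to $\Phi_i=F(p_i)$ on $V(\mathbb R)$, with $\xi=h$. If its last hypothesis failed, there would be a path $F_u$ in $V$ with velocity $h$ and $F_u(p_i)=O(u^3)$. Then $h_u=\partial_uF_u$ satisfies $h_u(p_i)=O(u^2)$. The transversal intersections of $F_u=0$ and $h_u=0$ near $p_i$ would be $p_i+O(u^2)$. This gives a nonzero tangent vector of $Z$ killed by $d\pi$, contrary to Step 1.

So two real curves appear near $C$, and $N$ jumps by $2w(C)\ne0$. ∎

### 4.3. Finding the zeros

Let $C$ have infinitely many real points, so that $f$ can be taken real. By Proposition 5, it suffices to find a real member of $S$ with $a$ real zeros and $b$ conjugate pairs of zeros, all simple and over smooth points.

In a base-point-free system of projective dimension $r$ on $\mathbb P^1$, the member through $r$ general points is a general member. So its zeros are simple and avoid any given finite set.

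**(C)** Fix a general real $t_0$. Consider the products (2) with $\ell\ni f(t_0)$ and with $o$ on the tangent at $f(t_0)$. They show that the members of $S$ vanishing twice at $t_0$ have no further base points. Take the one through $a-1$ general real points and $b-1$ general conjugate pairs. It has $m-n+1\ge1$ further zeros.

If one of them is real, perturb the form so that the double zero becomes a conjugate pair. Otherwise they include a conjugate pair, and we split the double zero into two real zeros. Both perturbations are obtained by adding a small multiple of a member that is nonzero at $t_0$.

**(D1)** Take the member through $n-1$ general real points. The number $m-n+1$ of remaining zeros is odd, so one of them is real.

**(D2)** The divisor $E$ of Lemma 4 consists of real points, all simple except for at most one double point. By (2), the members vanishing on $E$ have no further base points. By Lemma 4, we can prescribe at least $n-\mu$ more real zeros. A small perturbation turns $E$ into $\mu$ simple real zeros over smooth points.

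**(D3)** This is the hypothesis of Proposition 5. ∎

## 5. Quartics: proof of (B)

A rational quartic has total $\delta$-invariant $3$. Apart from the nodal-cuspidal collections, this leaves nine. Each has a real representative, listed with $n$ and $m=4+d^\vee$.

| Type | $(x(t),y(t))$ | $n$ | $m$ |
|---|---|---|---|
| $A_1+A_3$ | $((t^2+1)(t+1),\ (t^2+1)^2)$ | 10 | 10 |
| $D_4$ | $(t^3+t,\ t^4+t^2)$ | 10 | 10 |
| $E_6$ | $(t,\ t^4)$ | 8 | 8 |
| $A_2+A_4$ | $(t^2,\ t^4+t^3)$ | 8 | 8 |
| $A_6$ | $(t^2,\ t^4+t)$ | 8 | 9 |
| $A_1+A_4$ | $(t^2,\ t^4+t^3+t)$ | 9 | 9 |
| $A_2+A_3$ | $((t^2-1)/t,\ (t^2-1)^2/t^3)$ | 9 | 9 |
| $D_5$ | $(t^3-t^2,\ t^4-t^3)$ | 9 | 9 |
| $A_5$ | $(t^3-t,\ (t^2-1)^2)$ | 9 | 10 |

If $a,b>0$, apply (C). If $b=0$, apply (D2) to $A_5$ and $A_6$, and (D1) to the others.

If $a=0$, then $n$ is even, so we are in the first five rows. By (2), up to a factor with only real zeros, $S$ contains

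$$(y+c)\,(cx'+xy'-x'y).$$

Let $c\gg0$. The first factor has four non-real zeros. In the first three rows $x'>0$ on $\mathbb R$, so the second factor is positive, of degree $6$, $6$ and $4$ respectively. In the next two rows it has four non-real zeros, asymptotic to the fourth roots of $-c$.

In every case there are $n$ non-real zeros. They persist for a nearby general real member of $S$, to which Proposition 5 applies. This completes the proof of the Theorem. ∎

## 6. Two corrections to [S]

**Three-cuspidal quartics.** For $w\equiv1$, Wall I changes the count by $2$, including on $\mathcal P_{0,4}$. The fold is visible in the explicit family

$$x=t+\frac{\tau}{t},\qquad y=t^3+3\tau t+\frac{6\tau^2}{t}.$$

These quartics have cusps at $t=\pm\sqrt\tau$ and $t=\infty$. As $\tau\to0$, they tend to the cuspidal cubic $y=x^3$ together with its flex tangent. Since $y-x^3=3\tau^2/t-\tau^3/t^3$, the branch near the cubic, away from $x=0$, is

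$$y=x^3+\frac{3\tau^2}{x}+O(\tau^3).$$

The quartics with $\tau>0$ and $\tau<0$ therefore leave the cubic in the same direction. Infinitesimal projective motions displace $y=x^3$ only by polynomials of degree at most $6$. They cannot absorb the term $1/x$ at eight points.

Section 8 of [S] treats this degeneration as a transversal crossing. That is correct when two points lie on the line (Wall II), but not when all eight lie on the cubic (Wall I). The existence of real three-cuspidal quartics through every generic configuration in $\mathcal P_{0,4}$ was deduced in [S] from invariance. I neither prove nor disprove it.

**The hypothesis in (D).** The proof of [S, Lemma 15(ii)] asserts that $n-1$ general real points of a general real curve can be completed by a real point to $n$ zeros of a tangent vector. But the remaining zeros may all be non-real.

Consider the quartic $x=\cos\theta$, $y=\sin\theta+\varepsilon\cos^2\theta$, which has type $A_5$ and $n=9$. Compute $x'\dot y-y'\dot x$ for the eight projective vector fields and for $\partial/\partial\varepsilon$. This shows that $S$ is spanned by the trigonometric polynomials of degree at most $3$, together with

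$$\sin4\theta\qquad\text{and}\qquad\cos4\theta-\tfrac\varepsilon2\sin5\theta .$$

As $\varepsilon\to0$, this space tends to the trigonometric polynomials of degree at most $4$. By Hurwitz's theorem and compactness, for small $\varepsilon\ne0$ no nonzero member has more than eight real zeros. The same holds for all nearby curves of $V(\mathbb R)$.

This particular family is still covered by (B), through its other real curves. I do not know whether (D3) always holds at some real curve of a family as in §4 that has a real parametrized member.

## References

Statement numbers for [S] follow the arXiv version.

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.

[AD] A. Akyol, A. Degtyarev, Geography of irreducible plane sextics, *Proc. London Math. Soc.* 111 (2015); arXiv:1406.1491.

[FP] W. Fulton, R. Pandharipande, Notes on stable maps and quantum cohomology, *Proc. Sympos. Pure Math.* 62.2 (1997).

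[GLS1] G.-M. Greuel, C. Lossen, E. Shustin, *Introduction to Singularities and Deformations*, Springer, 2007.

[GLS2] G.-M. Greuel, C. Lossen, E. Shustin, *Singular Algebraic Curves*, Springer, 2018.

[H] J. Harris, Galois groups of enumerative problems, *Duke Math. J.* 46 (1979).

[IKS] I. Itenberg, V. Kharlamov, E. Shustin, Welschinger invariant and enumeration of real rational curves, *Int. Math. Res. Not.* 2003, no. 49.

[K] S. Kleiman, The transversality of a general translate, *Compositio Math.* 28 (1974).

[S] E. Shustin, Enumeration of non-nodal real plane rational curves, *Math. Z.* 307 (2024), article 80; arXiv:2209.05932.

[W1] J.-Y. Welschinger, Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry, *Invent. Math.* 162 (2005).

[W2] J.-Y. Welschinger, Invariants of real symplectic four-manifolds out of reducible and cuspidal curves, *Bull. Soc. Math. France* 134 (2006).

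[W3] J.-Y. Welschinger, Towards relative invariants of real symplectic four-manifolds, *Geom. Funct. Anal.* 16 (2006); arXiv:math/0502358.
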